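# Aggregating Information and Preferences with Arbitrarily Structured Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary elections in which two groups of agents have opposite preferences that depend on a hidden world state. The groups that are able to collude form an arbitrary family, such as the cliques of a social network. We determine exactly which families allow the informed majority decision to be reached for every signal distribution. The answer is governed by one quantity, the *jury value* of the family. If it diverges, an open straw poll followed by a majority vote reaches the decision in pure undominated strategies, even against coalitions that know every signal. If it does not, no mechanism withstands such coalitions when signals are weak, and no monotone voting rule withstands even coalitions that share no information. The criterion does not depend on the size of the majority. It follows from upper and lower bounds on the optimal error that hold for every number of agents. As an application, we find sharp density thresholds for collusion in social networks.

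## 1 Introduction

An election serves two purposes. It settles a conflict of interest, and it pools what the voters know. The classical argument that a large election does the second job well is due to Condorcet [1785].

**Example 1 (Condorcet Jury Theorem).** Each of $n$ jurors independently identifies the correct verdict with probability $p>\frac12$. However close $p$ is to $\frac12$, the majority verdict is correct with probability tending to 1.

The force of this theorem is that arbitrarily weak signals suffice. Majority voting loses this property as soon as a fixed fraction of the voters want the wrong verdict and can act together.

**Example 2 (Collusion inside communities).** A legislature consists of ten equally large communities, and only members of the same community can coordinate. Each legislator has a signal about the effect of a bill, which is correct with probability $0.55$. One community, nobody knows which, wants the opposite of what the others want. Whatever strategies the other nine use, their expected contribution to the vote share differs by at most $0.09$ between the two states. The hostile community can move the share by $0.10$, so it can overturn the result in one state. Yet there is an easy remedy: let everyone announce her signal, and believe the majority of the ten community majorities.

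Han, Schoenebeck, Tao, and Xia [2025a] found the exact coalition size that majority voting tolerates when every group of that size can deviate. Their size bound is a stand-in for the organization of the electorate, and they ask what happens when deviating groups must be cliques, or have many edges, in a graph. Example 2 shows that organization matters, and that it can be exploited by changing the procedure. We therefore ask the question for all forms of organization and all procedures at once.

> **For which families of possible coalitions does the Condorcet Jury Theorem survive?**

### 1.1 Our Contribution

Let $\mathcal C$ be the family of groups that can collude. An observer who suspects $C\in\mathcal C$ would consult a random jury $S$ disjoint from $C$. The *jury value* $\Phi(\mathcal C,\rho)$ measures how much the jury distributions of observers with different suspicions can be made to overlap, when a common jury $S$ is worth $\rho^{|S|}$. It is the value of an explicit convex program.

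**Theorem 1 (Jury criterion, informal).** *The informed majority decision can be reached in coalition-resistant equilibrium, for every signal distribution, if and only if $\Phi(\mathcal C_n,\rho)\to\infty$ for every $\rho>1$. In that case an open poll followed by a majority vote suffices. Otherwise, as signals become weak, the best guarantee of any mechanism approaches that of a coin flip.*

Two consequences stand out. First, mediators, rich messages, and further rounds do not enlarge the class of families for which the jury theorem holds. Second, a 51% majority succeeds for exactly the same families as a 99% majority.

Behind the criterion is a finite inequality (Theorem 2). For signals of accuracy $p$, any $n$, and any $\mathcal C$,
$$\Phi\Big(\mathcal C,\frac1{2\sqrt{p(1-p)}}\Big)\ \le\ \text{best guaranteed odds of identifying the state}\ \le\ \Phi\Big(\mathcal C,\frac p{1-p}\Big).$$
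We also give a dual formula for $\Phi$, so that failure always has a certificate (Proposition 1).

For networks, the criterion gives sharp answers (Theorem 3). Colluding cliques are harmless in every graph whose edge density is bounded away from $\frac12$ from below. Groups in which each member knows a $\tau$ fraction of the group are harmless if all degrees are at most $(\frac\tau2-c)n$ for some $c>0$. In both cases a coalition may contain nearly half of the electorate.

The impossibility half of Theorem 1 has a precise scope. It covers all mechanisms when coalitions may learn other agents' signals, and all monotone voting rules when they may not. Example 4 shows that the two provisos cannot both be dropped.

### 1.2 Related Works

Strategic analysis of the jury theorem begins with Austen-Smith and Banks [1996] and Feddersen and Pesendorfer [1997]. Kim and Fey [2007] and Bhattacharya [2013] show that opposed preferences can prevent aggregation.

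The closest line of work concerns group deviations. Schoenebeck and Tao [2021] and Han et al. [2023] obtain approximate strong equilibria when preferences move together with the state. For opposed preferences, Deng et al. [2024] find the majority size needed against unrestricted coalitions, both for majority voting and for general mechanisms. Han et al. [2025a] treat majority voting with size-bounded coalitions. Guo and Yannelis [2022] define equilibrium relative to a given family of coalitions in implementation theory. The idea that public talk lets a simple vote emulate other procedures is due to Gerardi and Yariv [2007], and Han et al. [2025b] study an anonymous poll before a vote without opposed preferences.

Our problem also contains a statistical one. Robust testing usually bounds the amount of corruption [Huber 1965; Ren et al. 2018]. Arbitrary families of corruptible sets come from cryptography [Hirt and Maurer 2000], where a basic condition is that no two such sets cover all players. With noisy signals that condition is necessary but far from sufficient. Coalitions that see all other inputs are standard in collective coin flipping [Ben-Or and Linial 1985].

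We borrow several tools. The signed kernel in our impossibility proof comes from the spectral theory of intersecting families [Friedgut 2008; Ellis et al. 2012]. We use it in the form in which Li [2026] used it to prove Talagrand's fractional discrete convexity conjecture, and Corollary 1(2) is a close relative of Li's theorem. What we add is to apply the kernel to a separate function for each coalition, to read the resulting spectra as juries, and to convert juries back into a voting procedure. The program defining $\Phi$ and its dual are modeled on the quantum adversary bound [Špalek and Szegedy 2006], with sets in place of single coordinates. Our treatment of cliques uses the container argument of Kleitman and Winston [1982].

## 2 Preliminaries

We follow the model of Han et al. [2025a]. Agents $N=\{1,\dots,n\}$ choose between alternatives $\mathbf A$ and $\mathbf R$. The world state $W\in\{H,L\}$ has prior probabilities $P_H,P_L>0$. Given $W$, the signals $x_i\in\{h,\ell\}$ are i.i.d. with $\Pr[x_i=s\mid W]=P_{sW}$, where $0<P_{hL}<P_{hH}<1$. Signals are *symmetric* with *accuracy* $p$ and *bias* $\delta=2p-1$ if $P_{hH}=P_{\ell L}=p$.

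Agent $i$ has a utility function $v_i:\{H,L\}\times\{\mathbf A,\mathbf R\}\to\{0,\dots,B\}$. A *majority agent* strictly prefers $\mathbf A$ in $H$ and $\mathbf R$ in $L$. A *minority agent* has the opposite strict preferences. Fix $\alpha\in(\frac12,1)$. A utility profile is *feasible* if at least $\alpha n$ agents are majority agents and the rest are minority agents. The *informed majority decision* is then $\mathbf A$ in $H$ and $\mathbf R$ in $L$. The probability of reaching it is the *fidelity*.

**Mechanisms and plans.** A *mechanism* is a finite game form with outcomes $\mathbf A$ and $\mathbf R$. It may have several rounds, private messages, and chance moves. A *plan* specifies a strategy for each agent as a function of her own utility function. Both may depend on all parameters of the environment, but preferences are private. This assumption is essential once communication is allowed, since agents who knew the minority could simply ignore it.

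Two kinds of mechanisms play a special role.

- In a *monotone voting rule*, agents simultaneously vote for $\mathbf A$ or $\mathbf R$, and switching a vote to $\mathbf A$ never lowers the probability that $\mathbf A$ wins.
- In *open-poll voting*, each agent first announces $h$ or $\ell$, and everyone sees who announced what. Then all agents vote, and $\mathbf A$ wins if and only if it gets more than $n/2$ votes.

**Coalition structures.** A *coalition structure* is a nonempty family $\mathcal C$ of subsets of $N$ that is closed under taking subsets. A strategy profile is an *$(\varepsilon,\mathcal C)$-equilibrium* if no $C\in\mathcal C$ has a deviation that weakly raises the ex-ante expected utility of every member and raises that of some member by more than $\varepsilon$.

In an *ordinary* deviation, each member switches to another strategy of her own. With ordinary deviations and $\mathcal C=\{C:|C|\le k\}$, we recover the $\varepsilon$-ex-ante Bayesian $k$-strong equilibrium of Han et al. In an *informed* deviation, the members may also condition on all $n$ signals and correlate their actions.

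**Non-dominated strategies.** An *estimator* is a map $\psi:\{h,\ell\}^n\to\{H,L\}$. In the *sincere plan* for $\psi$ in open-poll voting, every agent announces her signal. After seeing the poll $y$, she votes for the alternative she prefers in state $\psi(y)$.

**Lemma 1.** *For all sufficiently large $n$ and every estimator, no agent's strategy in the sincere plan is weakly dominated.*

The reason is that announcements have no fixed meaning, so every lie is punished by some behavior of the others. The proof is in Appendix A.

**Sequence of environments.** Fix the prior, the signal distribution, $B$, and $\alpha$, and let $\mathcal C_n$ be a coalition structure on $n$ agents. A sequence of mechanisms *succeeds* if there are plans and numbers $\varepsilon_n\to0$ with the following property. At every feasible utility profile, the $n$-th plan has fidelity at least $1-\varepsilon_n$ and is an $(\varepsilon_n,\mathcal C_n)$-equilibrium.

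## 3 Structural Robustness of Equilibria in Antagonistic Voting

**Definition 1.** A *jury scheme* $\mu$ assigns to each $C\in\mathcal C$ a probability distribution $\mu_C$ on the subsets of $N\setminus C$. For $\rho\ge1$, the *jury value* is
$$\Phi(\mathcal C,\rho)=\max_\mu\ \min_{C,C'\in\mathcal C}\ \sum_{S\subseteq N}\rho^{|S|}\sqrt{\mu_C(S)\,\mu_{C'}(S)}.$$

Always choosing the empty jury shows that $\Phi\ge1$. If two coalitions cover $N$, no other jury can be shared, and $\Phi=1$.

**Theorem 1 (Jury criterion).** *Fix $\alpha\in(\frac12,1)$, $B\ge1$, a prior, and coalition structures $\{\mathcal C_n\}$. The following are equivalent.*

1. *$\Phi(\mathcal C_n,\rho)\to\infty$ for every $\rho>1$.*
2. *For every signal distribution, open-poll voting with sincere plans succeeds against informed deviations.*
3. *For every signal distribution, some sequence of mechanisms succeeds against informed deviations.*
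4. *For every signal distribution, some sequence of monotone voting rules succeeds against ordinary deviations.*

*If these conditions fail, then for every $\eta>0$ there are a symmetric signal distribution and infinitely many $n$ such that the following holds for every mechanism and plan. At some feasible profile and in some state, a possibly empty coalition of minority agents has an informed deviation under which the wrong alternative wins with probability at least $\frac12-\eta$.*

### 3.1 Explicit Form of the Error Bounds

A *test* is a function $f:\{h,\ell\}^n\to[0,1]$, read as the probability of declaring $H$. Its error is
$$\operatorname{err}_{\mathcal C}(f)=\max_{C\in\mathcal C}\ \max\Big\{\mathbb E_H\big[1-\min_{y_C}f(x_{-C},y_C)\big],\ \mathbb E_L\big[\max_{y_C}f(x_{-C},y_C)\big]\Big\},$$
where $\mathbb E_W$ is the expectation over the signals in state $W$. Let $e(\mathcal C)$ be the least error of any test. For symmetric signals of bias $\delta$ we write $e(\mathcal C,\delta)$.

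**Theorem 2.** *Let*
$$\beta=\sqrt{P_{hH}P_{hL}}+\sqrt{P_{\ell H}P_{\ell L}}<1,\qquad r=\max\Big\{\frac{P_{hH}}{P_{hL}},\frac{P_{\ell L}}{P_{\ell H}}\Big\}.$$
*For every $n$ and every coalition structure $\mathcal C$,*
$$\frac1{1+\Phi(\mathcal C,r)}\ \le\ e(\mathcal C)\ \le\ \frac1{1+\Phi(\mathcal C,1/\beta)}.$$
*Moreover, some monotone $\{0,1\}$-valued test has error at most $1/\Phi(\mathcal C,1/\beta)$.*

*Tightness.* For symmetric signals, neither $r$ nor $1/\beta$ can be improved. Take $\mathcal C=\{\emptyset\}$, so that $\Phi=\rho^n$. The lower bound is then an equality for $n=1$, and the upper bound has the exact exponential rate of Example 1. For one fixed signal distribution, the theorem brackets the optimal error but does not determine it.

*Unknown accuracies.* Under condition (1), we can design the monotone test for an accuracy $p_n$ that decreases to $\frac12$ so slowly that the error still vanishes. By monotonicity, this one test works for all independent signals with accuracies at least $p_n$, even unequal and unknown ones.

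### 3.2 Analysis of the Jury Value

For a matrix $\Gamma$ indexed by $\mathcal C$, let $\Gamma_S$ be its principal submatrix on the coalitions disjoint from $S$. Let $\|\cdot\|$ denote the spectral norm.

**Proposition 1.** *With $\Gamma$ ranging over nonzero symmetric matrices with nonnegative entries,*
$$\Phi(\mathcal C,\rho)=\inf_\Gamma\ \max_{S\subseteq N}\ \rho^{|S|}\frac{\|\Gamma_S\|}{\|\Gamma\|}.$$

So there is only one kind of obstruction to the jury theorem. It is a weighted graph on the coalitions whose spectral radius falls exponentially in $|S|$ when the coalitions meeting $S$ are deleted.

**Corollary 1.**

1. *Suppose every coalition lies in one of the "containers" $U_1,\dots,U_M\subseteq N$, and every union $U_a\cup U_b$ omits at least $q$ agents. Then $\Phi(\mathcal C,\rho)\ge\rho^q/M$.*
2. *Suppose some random coalition $C$ satisfies $\Pr[C\cap S=\emptyset]\le\rho^{-|S|}$ for all $S$. Then $\Phi(\mathcal C,\rho)=1$.*

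**Example 3 (Districts).** Take $2k+1$ districts of $b$ agents each, where $k\ge1$, and let a coalition be any set meeting at most $k$ districts. Then
$$\Phi(\mathcal C,\rho)=\max\{1,\ \rho^b/(k+1)\}.$$
For the lower bound, let $\mu_C$ be uniform on $k+1$ districts that avoid $C$. For the upper bound, let $\Gamma$ join two unions of $k$ districts when they are disjoint. This graph is $(k+1)$-regular. It becomes a matching when $S$ meets one district, and it has no edges when $S$ meets more. Hence the jury theorem holds exactly when $b/\log(k+1)\to\infty$.

*Networks.* For $\tau\in(0,1]$, call a set $Q$ of vertices *$\tau$-cohesive* if the closed neighborhood of each member contains at least $\tau|Q|$ members.

**Theorem 3.** *Fix $c>0$, and let $G_n$ be a graph on the agents. The conditions of Theorem 1 hold, with exponentially small error, in each of the following cases.*

1. *$\mathcal C_n$ consists of the cliques of $G_n$, and $G_n$ has at most $(\frac14-c)n^2$ edges.*
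2. *$\mathcal C_n$ consists of the subsets of $\tau$-cohesive sets, and all degrees are at most $(\frac\tau2-c)n$.*

*The conditions can fail with at most $n^2/4$ edges in the first case, and with maximum degree $\tau n/2+O(1)$ in the second.*

**Example 4 (Scope of the converse).** Split the agents into triples, and let a coalition contain at most one agent from each triple. One random agent from each triple gives $\Phi(\mathcal C,\frac32)=1$ by Corollary 1(2). So the criterion fails, although any two coalitions omit a third of the agents.

Now take symmetric signals of bias $\delta$, encode reports as $\pm1$, and score each triple by
$$y_1+y_2+y_3-y_1y_2y_3/\delta^2.$$
Under any ordinary deviation from truthful simultaneous reports, the scores are independent given the state. Their means are $2\delta$ in $H$ and $-2\delta$ in $L$. Deciding by the sign of the total therefore succeeds against ordinary deviations. Thus "informed" in (3) and "monotone" in (4) cannot be removed.

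## 4 Proof Sketch

The proof has four steps. Full details are in Appendices B and C.

**From juries to tests.** For each suspected coalition $C$, we average the evidence against $H$ over the juries drawn from $\mu_C$. If $H$ is true and $C$ is the actual coalition, this score has mean 1, and $C$ cannot influence it. We define a score against $L$ in the same way. By the Cauchy–Schwarz inequality, any score against $H$ times any score against $L$ is at least $\Phi^2$, on every report vector. So the two states can never both have a score below $\Phi$.

**From tests to juries.** An arbitrary test comes with no juries, and we must extract them. We first make the test monotone and symmetric between the states. For each $C$, we freeze the reports of $C$ at $\ell$ and take the Fourier spectra of the level sets of the resulting function. These spectra live on subsets of $N\setminus C$, so they define a jury scheme. A signed coupling of two signal vectors then forces the spectra of any two coalitions to overlap.

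**Removing $\alpha$.** Only coalitions with at most $(1-\alpha)n$ members can consist entirely of minority agents. But if most reports are replaced by coin flips, a large coalition turns into a small random subset of itself, and the signals weaken only by a constant factor. A test for small coalitions and weak signals therefore gives a test for all coalitions and stronger signals.

**Between tests and equilibria.** With a good estimator, the poll tells everyone the state, and the majority wins the vote. Conversely, minority agents in any mechanism can impersonate majority agents with invented signals. So an equilibrium of high fidelity is itself a good test.

## 5 Conclusion and Future Works

We have characterized the coalition structures under which arbitrarily weak signals can be aggregated against a hostile minority. The deciding factor is whether observers with different suspicions can share large juries. When they can, a public poll and a majority vote are enough.

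Three questions remain open. The first is to characterize what non-monotone mechanisms achieve against ordinary deviations, where Example 4 shows that the answer differs. The second is to find the exact critical accuracy for natural structures that fail the criterion. The third is computational, since the program defining $\Phi$ is exponentially large in general.

## References

- D. Austen-Smith and J. Banks. 1996. Information aggregation, rationality, and the Condorcet jury theorem. *American Political Science Review* 90.
- M. Ben-Or and N. Linial. 1985. Collective coin flipping, robust voting schemes and minima of Banzhaf values. *FOCS*.
- S. Bhattacharya. 2013. Preference monotonicity and information aggregation in elections. *Econometrica* 81.
- Marquis de Condorcet. 1785. *Essai sur l'application de l'analyse à la probabilité des décisions rendues à la pluralité des voix.*
- X. Deng, B. Tao, and Y. Wang. 2024. Aggregation of antagonistic contingent preferences: When is it possible? arXiv:2410.08127.
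- D. Ellis, Y. Filmus, and E. Friedgut. 2012. Triangle-intersecting families of graphs. *Journal of the European Mathematical Society* 14.
- T. Feddersen and W. Pesendorfer. 1997. Voting behavior and information aggregation in elections with private information. *Econometrica* 65.
- E. Friedgut. 2008. On the measure of intersecting families, uniqueness and stability. *Combinatorica* 28.
- D. Gerardi and L. Yariv. 2007. Deliberative voting. *Journal of Economic Theory* 134.
- H. Guo and N. Yannelis. 2022. Robust coalitional implementation. *Games and Economic Behavior* 132.
- Q. Han, G. Schoenebeck, B. Tao, and L. Xia. 2023. The wisdom of strategic voting. *EC*.
- Q. Han, G. Schoenebeck, B. Tao, and L. Xia. 2025a. Aggregating information and preferences with bounded-size deviations. arXiv:2505.10388.
- Q. Han, G. Schoenebeck, B. Tao, and L. Xia. 2025b. The art of two-round voting. arXiv:2505.10377.
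- M. Hirt and U. Maurer. 2000. Player simulation and general adversary structures in perfect multiparty computation. *Journal of Cryptology* 13.
- P. Huber. 1965. A robust version of the probability ratio test. *Annals of Mathematical Statistics* 36.
- J. Kim and M. Fey. 2007. The swing voter's curse with adversarial preferences. *Journal of Economic Theory* 135.
- D. Kleitman and K. Winston. 1982. On the number of graphs without 4-cycles. *Discrete Mathematics* 41.
- C. Li. 2026. On $p$-spread measures. arXiv:2609.08967.
- X. Ren, J. Yan, and Y. Mo. 2018. Binary hypothesis testing with Byzantine sensors: Fundamental tradeoff between security and efficiency. *IEEE Transactions on Signal Processing* 66.
- G. Schoenebeck and B. Tao. 2021. Wisdom of the crowd voting: Truthful aggregation of voter information and preferences. *NeurIPS*.
- R. Špalek and M. Szegedy. 2006. All quantum adversary methods are equivalent. *Theory of Computing* 2.

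## A Proof of Lemma 1

Let $n\ge3$. Fix an agent $i$, her sincere strategy $\sigma$, and another strategy $\sigma'$. Put $d_W=v_i(W,\mathbf A)-v_i(W,\mathbf R)$, so that $1\le|d_W|\le B$. We show that $\sigma'$ is either payoff-equivalent to $\sigma$ or strictly worse against some strategies of the others.

*Case 1: $\sigma'$ sometimes lies.* Suppose it lies with probability $a$ on signal $h$ and with probability $b$ on signal $\ell$, where $(a,b)\ne(0,0)$. In state $W$, this changes the probability of announcing $h$ by $z_W=bP_{\ell W}-aP_{hW}$. The matrix $(P_{sW})$ is invertible, so $(z_H,z_L)\neq(0,0)$. For the same reason, there is a signal $s$ with
$$\gamma:=\sum_W P_WP_{sW}z_Wd_W\ne0.$$

Let $s'=h$ if $\gamma<0$, and let $s'=\ell$ otherwise. Fix $j\ne i$, and let the others announce truthfully. Let them all vote $\mathbf A$ if $(y_i,y_j)=(s',s)$, and all vote $\mathbf R$ otherwise. Their votes decide the outcome, and switching from $\sigma$ to $\sigma'$ changes $i$'s utility by $-|\gamma|$.

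*Case 2: $\sigma'$ never lies.* If it also votes as $\sigma$ does after every truthful announcement, it is payoff-equivalent to $\sigma$. Otherwise there is a poll $y$ at which, holding signal $s=y_i$, it votes differently with probability $\zeta>0$.

Let $s'=h$ if $\psi(y)=H$, and let $s'=\ell$ otherwise. Let each $j\ne i$ announce $y_j$ exactly when her signal is $s'$. After the poll $y$, exactly $\lfloor n/2\rfloor$ of the others vote $\mathbf A$, so $i$ is pivotal. After any other poll they all vote $\mathbf R$. Switching to $\sigma'$ changes $i$'s utility by
$$-\zeta\,\operatorname{sign}(d_{\psi(y)})\sum_W P_WP_{sW}(P_{s'W})^{n-1}d_W.$$
The term with $W=\psi(y)$ dominates once $n$ exceeds a bound depending only on the prior, the signal distribution, and $B$. The change is then negative. ∎

## B Technical Lemmas on Reaching the Informed Majority Decision

We identify an estimator $\psi$ with the test $\mathbf 1[\psi=H]$. Put
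$$\mathcal C^\alpha=\{C\in\mathcal C:|C|\le(1-\alpha)n\}.$$

**Lemma 2.** *Suppose $\operatorname{err}_{\mathcal C}(\psi)\le e$. At every feasible profile, the sincere plan for $\psi$ has fidelity at least $1-e$ and is a $(B^2e,\mathcal C)$-equilibrium against informed deviations.*

*Proof.* If the estimate is correct and the majority agents follow the plan, the correct alternative wins. So the plan has some error probability $b\le e$.

Let $b'$ be the error probability after a deviation by $C\in\mathcal C$. Each wrong outcome costs a majority agent between $1$ and $B$, and benefits a minority agent by between $1$ and $B$. Hence a majority agent gains at most $Bb$ from the deviation, and a minority agent gains at most $Bb'$.

If $C$ contains a majority agent who does not lose, then $b'\le Bb$. If $C$ contains no majority agent, then $b'\le\operatorname{err}_{\mathcal C}(\psi)\le e$. In both cases every gain is at most $B^2e$. ∎

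**Lemma 3.** *Let signals be symmetric with bias $\delta$, and fix a mechanism and a plan. There are a coalition $C\in\mathcal C^\alpha$, a feasible profile with $0/1$ utilities whose minority is $C$, a state, and an informed deviation by $C$ under which the wrong alternative wins in that state with probability at least $e(\mathcal C^\alpha,\delta)$. For a monotone voting rule, the deviation can be taken to be ordinary.*

*Consequently, if the plan is an $(\varepsilon,\mathcal C)$-equilibrium against such deviations with fidelity at least $1-\varepsilon$ at all feasible profiles, then*
$$e(\mathcal C^\alpha,\delta)\le\frac{2\varepsilon}{\min(P_H,P_L)}.$$

*Proof.* Let $f(x)$ be the probability that $\mathbf A$ wins when the signals are $x$ and every agent uses her strategy for the $0/1$ majority utility.

Take $C\in\mathcal C^\alpha$, and let $C$ be the minority. Its members can use their majority strategies with invented signals $y_C$, chosen as a function of $x_{-C}$. Then $\mathbf A$ wins with probability $f(x_{-C},y_C)$. The first claim follows because $\operatorname{err}_{\mathcal C^\alpha}(f)\ge e(\mathcal C^\alpha,\delta)$.

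For a monotone rule, modify the strategies before defining $f$. If an agent votes $\mathbf A$ with probabilities $q_h<q_\ell$ on her two signals, replace both by their average. This raises her probability of voting $\mathbf A$ in $H$ and lowers it in $L$. Votes are independent given the state and the rule is monotone. So, for any fixed votes of $C$, the modification does not increase the error in either state.

Moreover, no choice of $y_C$ is more damaging in $H$ than having all of $C$ vote $\mathbf R$, or more damaging in $L$ than having all of $C$ vote $\mathbf A$. Hence, for some $C$, one of these two ordinary deviations causes error at least $\operatorname{err}_{\mathcal C^\alpha}(f)$ against the original plan.

For the last claim, note that a minority agent's utility equals the overall error probability. This is at most $\varepsilon$ before the deviation, so it is at most $2\varepsilon$ after it. If $C$ is empty, the fidelity bound applies directly. ∎

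**Lemma 4.** *Let $\kappa=(1-\alpha)/3$. For all $\delta\in(0,1)$,*
$$e(\mathcal C,\delta)\le e(\mathcal C^\alpha,\kappa\delta)+\exp(-2\kappa^2n).$$

*Proof.* Let $f$ be an optimal test for $\mathcal C^\alpha$ and bias $\kappa\delta$. Define a new test as follows. Independently keep each report with probability $\kappa$, replace it by a fair coin otherwise, and apply $f$ to the resulting vector $\tilde y$.

Fix a state, a coalition $C\in\mathcal C$, and reports $y_C$ depending on $x_{-C}$. Outside $C$, the entries of $\tilde y$ are independent signals of bias $\kappa\delta$. For $i\in C$, given the reports, each value of $\tilde y_i$ has probability at least
$$\frac{1-\kappa}2\ \ge\ (1-2\kappa)\,\frac{1+\kappa\delta}2.$$
So $\tilde y_i$ can be generated as a fresh signal of bias $\kappa\delta$ with probability $1-2\kappa$, and from a residual distribution otherwise.

Let $C^\circ\subseteq C$ be the set of agents for whom the residual distribution is used. Then $\tilde y$ agrees outside $C^\circ$ with a vector of i.i.d. signals of bias $\kappa\delta$ that is independent of $C^\circ$. By Hoeffding's inequality, $|C^\circ|\le3\kappa n$ except with probability at most $\exp(-2\kappa^2n)$. Any such value of $C^\circ$ lies in $\mathcal C^\alpha$, and conditioned on it the error is at most $e(\mathcal C^\alpha,\kappa\delta)$. ∎

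## C Full Proof

### C.1 Theorem 2: Upper Bound on the Error

Let $\rho=1/\beta$ and $\Phi=\Phi(\mathcal C,\rho)$, and let $\mu$ be an optimal jury scheme. Put $\Lambda(s)=\sqrt{P_{sL}/P_{sH}}$, so that
$$\mathbb E_H[\Lambda(x_i)]=\mathbb E_L[1/\Lambda(x_i)]=\beta.$$
For a report vector $y$, define
$$X_C(y)=\sum_S\mu_C(S)\prod_{i\in S}\rho\Lambda(y_i),\qquad Y_C(y)=\sum_S\mu_C(S)\prod_{i\in S}\frac\rho{\Lambda(y_i)}.$$
Neither score depends on $y_C$, and $\mathbb E_HX_C=\mathbb E_LY_C=1$. By Cauchy–Schwarz, for all $C$, $C'$, and $y$,
$$X_C(y)\,Y_{C'}(y)\ \ge\ \Big(\sum_S\rho^{|S|}\sqrt{\mu_C(S)\mu_{C'}(S)}\Big)^2\ \ge\ \Phi^2.$$
Hence $X=\min_CX_C$ satisfies
$$\Phi^2/Y_C(y)\ \le\ X(y)\ \le\ X_C(y)\qquad\text{for every }C\in\mathcal C.\tag{1}$$

Take $f=\Phi/(\Phi+X)$. By (1), whatever $C$ reports,
$$1-f\le\frac{X_C}{\Phi+X_C},\qquad f\le\frac{Y_C}{\Phi+Y_C}.$$
The function $t\mapsto t/(\Phi+t)$ is concave, so Jensen's inequality gives $\operatorname{err}_{\mathcal C}(f)\le1/(1+\Phi)$.

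The test $\mathbf 1[X<\Phi]$ is monotone because $\Lambda(h)<\Lambda(\ell)$. By (1), an error in $H$ requires $X_C\ge\Phi$, and an error in $L$ requires $Y_C>\Phi$. By Markov's inequality, each has probability at most $1/\Phi$. ∎

### C.2 Theorem 2: Lower Bound on the Error

**Step 1: Reduction to symmetric signals.** Let $p=r/(1+r)$. Given a symmetric signal of accuracy $p$, output $h$ with probability $a$ if the signal is $h$, and with probability $b$ if it is $\ell$, where
$$b=\frac{pP_{hL}-(1-p)P_{hH}}{2p-1},\qquad 1-a=\frac{pP_{\ell H}-(1-p)P_{\ell L}}{2p-1}.$$
Both expressions are nonnegative by the choice of $r$, and $a-b=(P_{hH}-P_{hL})/(2p-1)>0$. So $a$ and $b$ are probabilities. Direct substitution shows that the output has distribution $(P_{sW})$ in state $W$.

Apply this conversion to every report and then run an optimal test for $(P_{sW})$. This gives a test for symmetric signals with no larger error. It therefore suffices to treat symmetric signals, with $r=p/(1-p)$. From now on write $h=+1$ and $\ell=-1$, and let $f$ be an optimal test, with error $e$. The constant test $\frac12$ shows that $e\le\frac12$.

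**Step 2: Making the test monotone and symmetric.** To *sort* $f$ in coordinate $i$, consider each pair of inputs that differ only at $i$. Put the larger of the two values at $x_i=+1$ and the smaller at $x_i=-1$. We claim that sorting does not increase the error.

If $i\in C$, the minimum and maximum over $y_C$ are unchanged. If $i\notin C$, fix the other coordinates outside $C$, and let $m_\pm$ be the minimum over $y_C$ at $x_i=\pm1$. After sorting,
$$m_-'=\min(m_-,m_+),\qquad m_+'\ge\max(m_-,m_+).$$
Since $p>\frac12$, the average $pm_++(1-p)m_-$ does not decrease. The argument for the maxima in state $L$ is symmetric.

Sorting one coordinate preserves monotonicity in the others. After sorting all coordinates, we may therefore assume that $f$ is monotone. Put
$$g(x)=\tfrac12\big(f(x)+1-f(-x)\big).$$
The error is convex in the test, and the tests $f(x)$ and $1-f(-x)$ have the same error. Thus $g$ is monotone, has error at most $e$, and satisfies $g(-x)=1-g(x)$.

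Let $g_C(x)$ be the value of $g$ after the coordinates in $C$ are set to $-1$. Then
$$a_C:=\mathbb E_H\,g_C\ \ge\ \lambda:=1-e\ \ge\ \tfrac12.$$

Fix $C,C'\in\mathcal C$, and put $D=N\setminus(C\cup C')$. We claim that
$$g_C(x)+g_{C'}(z)\le1\quad\text{whenever no }i\in D\text{ has }x_i=z_i=+1.\tag{2}$$
Indeed, let $u$ be $x$ with $C$ set to $-1$, and let $u'$ be $z$ with $C'$ set to $-1$. No coordinate equals $+1$ in both, so $u\le-u'$. Hence $g(u)\le g(-u')=1-g(u')$.

**Step 3: The juries.** Let $\chi(+1)=1/\sqrt r$ and $\chi(-1)=-\sqrt r$. The products $\chi_S(x)=\prod_{i\in S}\chi(x_i)$ form an orthonormal basis under $\mathbb E_H$. Write $\widehat F(S)=\mathbb E_H[F\chi_S]$. For $t\in[0,1]$, define
$$F_{C,t}=\mathbf 1[g_C>t]-\lambda,\qquad w_C(S)=\int_0^1\widehat{F_{C,t}}(S)^2\,dt.$$
Since $g_C$ ignores the coordinates in $C$, we have $w_C(S)=0$ whenever $S$ meets $C$. Also $\int_0^1\Pr_H[g_C>t]\,dt=a_C$, so Parseval's identity gives
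$$\sum_Sw_C(S)=a_C(1-2\lambda)+\lambda^2\ \le\ \lambda(1-\lambda).\tag{3}$$
The inequality uses $a_C\ge\lambda\ge\frac12$.

**Step 4: The signed coupling.** This step uses the kernel of Friedgut [2008] and Li [2026]. For $i\in D$, put
$$k_i(+,+)=0,\qquad k_i(+,-)=k_i(-,+)=p,\qquad k_i(-,-)=1-2p.$$
The last entry is negative, but both marginals are the law of a signal in state $H$. Furthermore,
$$\sum_{s,s'}k_i(s,s')\chi(s)\chi(s')=-2p+(1-2p)r=-r.$$
For $i\notin D$, let $k_i$ be the law of two independent signals in state $H$. Define the bilinear form
$$K(F,G)=\sum_{x,z}F(x)G(z)\prod_{i\in N}k_i(x_i,z_i).$$
Factoring over the coordinates shows that $K(\chi_S,\chi_T)$ equals $(-r)^{|S|}$ if $S=T\subseteq D$, and equals $0$ otherwise. Therefore
$$K(F,G)=\sum_{S\subseteq D}(-r)^{|S|}\widehat F(S)\widehat G(S).\tag{4}$$

By (2), the inequalities $g_C(x)>t$ and $g_{C'}(z)>1-t$ never both hold at a pair $(x,z)$ of nonzero weight. So $K(\mathbf 1[g_C>t],\mathbf 1[g_{C'}>1-t])=0$. Expanding by bilinearity and integrating gives
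$$\int_0^1K(F_{C,t},F_{C',1-t})\,dt=\lambda^2-\lambda(a_C+a_{C'})\ \le\ -\lambda^2.$$
Take absolute values, use (4), and apply Cauchy–Schwarz in $t$. This yields
$$\lambda^2\ \le\ \sum_Sr^{|S|}\sqrt{w_C(S)\,w_{C'}(S)}.\tag{5}$$

Together, (3) and (5) rule out $\lambda=1$. Put $\mu_C=w_C/(\lambda(1-\lambda))$, and add any missing mass to the empty jury. By (3), this is a jury scheme. Since (5) holds for every pair $C,C'$,
$$\Phi(\mathcal C,r)\ \ge\ \frac\lambda{1-\lambda}=\frac{1-e}e.$$
Rearranging gives the bound. ∎

### C.3 Proof of Theorem 1

*(1) implies (2) and (4).* Theorem 2 gives monotone estimators $\psi_n$ with error $e_n\le1/\Phi(\mathcal C_n,1/\beta)\to0$. Lemma 2 then gives (2).

For (4), read a vote for $\mathbf A$ as $h$ and a vote for $\mathbf R$ as $\ell$, and let $\mathbf A$ win when $\psi_n=H$. Let every agent vote her signal. Under any deviation by a coalition in $\mathcal C_n$, the error stays at most $e_n$. So nobody gains more than $Be_n$.

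*(2) implies (3)* trivially.

*Each of (3) and (4) implies (1).* Fix $\rho>1$, and put $\delta=(\rho-1)/(\rho+1)$. Lemma 3, applied to bias $\kappa\delta$, gives $e(\mathcal C_n^\alpha,\kappa\delta)\to0$. Lemma 4 then gives $e(\mathcal C_n,\delta)\to0$. Signals of bias $\delta$ have $r=\rho$, so Theorem 2 gives $\Phi(\mathcal C_n,\rho)\to\infty$.

*The final statement.* If (1) fails, there are $\rho_0>1$ and $M$ such that $\Phi(\mathcal C_n,\rho_0)\le M$ for infinitely many $n$. The weights $\sqrt{\mu_C(S)\mu_{C'}(S)}$ sum to at most 1. For these $n$, Hölder's inequality therefore gives
$$\Phi(\mathcal C_n,\rho_0^\gamma)\le M^\gamma\qquad\text{for all }\gamma\in(0,1).$$
Choose $\gamma$ with $1/(1+M^\gamma)>\frac12-\frac\eta2$, and choose $\delta$ with $(1+\delta)/(1-\delta)=\rho_0^\gamma$. Theorem 2 and Lemma 4 give $e(\mathcal C_n^\alpha,\kappa\delta)\ge\frac12-\eta$ for all large such $n$. Lemma 3 completes the proof. ∎

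### C.4 Proofs of Proposition 1 and Corollary 1

*Weak duality.* Let $\mu$ be an optimal scheme, and let $u\ge0$ be a unit vector with $u^\top\Gamma u=\|\Gamma\|$. Then
$$\begin{aligned}
\Phi\,\|\Gamma\|&\le\sum_S\rho^{|S|}\sum_{C,C'}\Gamma_{CC'}\,u_C\sqrt{\mu_C(S)}\;u_{C'}\sqrt{\mu_{C'}(S)}\\
&\le\sum_S\rho^{|S|}\|\Gamma_S\|\sum_Cu_C^2\,\mu_C(S)\ \le\ \max_S\rho^{|S|}\|\Gamma_S\|.
\end{aligned}$$

*Strong duality.* Consider arrays $w_C(S)\ge0$ that vanish when $S$ meets $C$. Let $\mathcal K$ be the set of pairs $(G,d)$, with $G$ a symmetric matrix and $d$ a vector, such that for some such array
$$G_{CC'}\le\sum_S\rho^{|S|}\sqrt{w_C(S)w_{C'}(S)},\qquad d_C\ge\sum_Sw_C(S)$$
for all $C,C'$. This is a convex cone because the geometric mean is concave and homogeneous. It is closed because $d$ bounds $w$.

Let $J$ be the all-ones matrix, and let $t>\Phi$. Then $(tJ,\mathbf 1)\notin\mathcal K$. Separation gives a symmetric matrix $\pi$ and a vector $\theta$ with
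$$\langle\pi,G\rangle\le\langle\theta,d\rangle\ \text{ on }\mathcal K,\qquad t\langle\pi,J\rangle>\langle\theta,\mathbf 1\rangle.$$
Both $\pi$ and $\theta$ are nonnegative, since $G$ can be decreased and $d$ increased within $\mathcal K$. After a small increase we may assume $\theta>0$. Put $\Gamma_{CC'}=\pi_{CC'}/\sqrt{\theta_C\theta_{C'}}$.

Fix $S$ and a unit vector $u\ge0$ supported on the coalitions disjoint from $S$. Take $w_C(S)=u_C^2/\theta_C$, with all other entries zero. The first inequality gives $\rho^{|S|}u^\top\Gamma u\le1$, so $\rho^{|S|}\|\Gamma_S\|\le1$. Testing $\Gamma$ on the vector $(\sqrt{\theta_C})_C$ gives
$$\|\Gamma\|\ge\frac{\langle\pi,J\rangle}{\langle\theta,\mathbf 1\rangle}>\frac1t.$$
So the infimum is less than $t$. Since $t>\Phi$ was arbitrary, Proposition 1 follows. ∎

*Corollary 1.* For (1), choose for each $C$ a container $U_a\supseteq C$. Let $\mu_C$ be the law of $N\setminus(U_a\cup U_j)$ for a uniformly random $j$. If $C'$ is assigned $U_b$, then $\mu_C$ and $\mu_{C'}$ both give mass at least $1/M$ to $N\setminus(U_a\cup U_b)$.

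For (2), let $\nu$ be the law of the random coalition, and take $\Gamma_{CC'}=\sqrt{\nu(C)\nu(C')}$. Then $\|\Gamma\|=1$ and $\|\Gamma_S\|=\Pr[C\cap S=\emptyset]$. ∎

### C.5 Proof of Theorem 3

In each case we find $\exp(o(n))$ containers, any two of which omit $\Omega(n)$ agents. Corollary 1 then gives $\Phi(\mathcal C_n,\rho)\ge\exp(\Omega(n))$ for each $\rho>1$, and Theorem 2 gives exponentially small error.

*Cliques.* Let $\eta=c/2$. Say that a vertex *misses* another if the two are distinct and not adjacent. For $T\subseteq N$, let $Z(T)$ be the set of vertices missed by no member of $T$. Let $U(T)$ be the set of vertices in $Z(T)$ that miss at most $\eta n$ vertices of $Z(T)$.

Given a clique $Q$, start with $T=\emptyset$. While some member of $Q$ lies outside $U(T)$, add it to $T$. Throughout, $Q\subseteq Z(T)$, and each step removes more than $\eta n$ vertices from $Z(T)$. So the process ends with $Q\subseteq U(T)$ and $|T|\le1/\eta$. This gives at most $(n+1)^{1/\eta}$ containers.

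Every vertex of a container $U$ has degree at least $|U|-1-\eta n$. Suppose two containers have a union of size $u$, and the first has size $a$. Summing the degrees over the union gives
$$(\tfrac12-2c)n^2\ \ge\ a^2+(u-a)^2-n-\eta n^2\ \ge\ \tfrac12u^2-n-\eta n^2.$$
For $n\ge2/c$ this yields $u^2\le(1-2c)n^2$, and so $u\le(1-c)n$.

*Cohesive sets.* Here necessarily $c\le\tau/2$. Let $t=\lceil c^{-2}\ln n\rceil$. For a sequence $T$ of $t$ vertices, let $U(T)$ be the set of vertices whose closed neighborhood contains at least $(\tau-c)t$ entries of $T$.

Let $Q$ be a nonempty $\tau$-cohesive set, and sample the entries of $T$ independently and uniformly from $Q$. By Hoeffding's inequality, each member of $Q$ lies outside $U(T)$ with probability at most $n^{-2}$. So $Q\subseteq U(T)$ for some $T$. There are $n^t=\exp(O(\log^2n))$ containers. Counting incidences gives, for large $n$,
$$|U(T)|\le\frac{(\tau/2-c)n+1}{\tau-c}\le\frac{(1-c)n}2+1.$$
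Any two containers therefore omit at least $cn-2$ agents.

*Sharpness.* Split the agents into two halves with no edges between them. In the first case, make each half a clique, which uses at most $n^2/4$ edges. In the second, put on each half a circulant graph of degree $\tau n/2+O(1)$ that makes the half $\tau$-cohesive. In both cases two coalitions cover $N$, so $\Phi=1$. ∎
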